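\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\QI}{\mathrm{QI}}

\begin{document}

\title{A short proof that the quasi-isometry group of the line has no effective action on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof, by the pigeonhole principle, of the theorem of Ye and Zhao that the left-orderable group $\QI^{+}(\R)$ has no effective action on $\R$. The same proof applies to actions on any Hausdorff space with a countable base.
\end{abstract}

\section{Introduction}

A quasi-isometry of a metric space $(Y,d)$ is a map $f:Y\rightarrow Y$ such that, for some constants $K\geq 1$ and $C\geq 0$, every point of $Y$ lies within distance $C$ of $f(Y)$ and
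\[
K^{-1}d(x,y)-C\leq d(f(x),f(y))\leq Kd(x,y)+C\qquad (x,y\in Y).
\]
After maps at bounded distance from each other are identified, the quasi-isometries form a group $\QI(Y)$. We write $[f]$ for the class of $f$, and $\QI^{+}(\R)$ for the group of orientation-preserving classes, that is, those with $f(x)\rightarrow +\infty$ as $x\rightarrow +\infty$. Every class in $\QI(\R)$ contains a bi-Lipschitz homeomorphism (Gromov and Pansu \cite{gp}, Section 3.3B). Sankaran \cite{sar} showed that it can be taken piecewise linear, and found many large subgroups of $\QI^{+}(\R)$.

A group is called left-orderable when it carries a total order preserved by all left multiplications. Ye and Zhao \cite{yz} proved the first two theorems below and, as their main result, the case $X=\R$ of the third. The purpose of this note is to give a short proof of the third. Brief proofs of the first two are included for completeness. Put $\R_{+}=[0,+\infty)$.

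\begin{theorem}
\label{simple}Neither $\QI^{+}(\R)$ nor $\QI(\R_{+})$ is simple.
\end{theorem}

\begin{theorem}
\label{order}Both $\QI^{+}(\R)$ and $\QI(\R_{+})$ are left-orderable.
\end{theorem}

\begin{theorem}
\label{main}Let $X$ be a Hausdorff space with a countable base, for example the real line. Then neither $\QI^{+}(\R)$ nor $\QI(\R_{+})$ acts effectively on $X$ by homeomorphisms.
\end{theorem}

The only earlier proof for $X=\R$ that we know of is the one in \cite{yz}. It classifies the actions of the universal cover of $\mathrm{PSL}_{2}(\R)$ on the line, following Militon \cite{mil} and using a rigidity theorem of Matsumoto \cite{ma}. It then studies uncountably many affine subgroups by means of a result of Mann \cite{mann} and H\"{o}lder's theorem. Our proof needs none of these tools. It consists of Lemma \ref{pairs}, which constructs uncountably many pairs $a_{t},b_{t}$ such that $a_{s}$ commutes with $b_{t}$ exactly when $s\neq t$, and Lemma \ref{pigeon}, which says that homeomorphisms of $X$ cannot behave in this way. Both are proved directly from the definitions.

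The obstruction in Lemma \ref{pigeon} is a known one. McKenzie \cite{mck} found it for permutation groups (see also \cite{ber,cor}), and deduced that the symmetric group of $\mathbb{N}$ does not contain its quotient by the finitely supported permutations. Akhmedov \cite{akh} proved that a direct sum of uncountably many non-abelian groups has no effective action on a compact metric space, and so obtained left-orderable groups with no effective action on the line. What we add is the observation that this obstruction is present in $\QI(\R_{+})$, with bounded distance playing the part of finite support.

\section{Subgroups of $\QI(\R)$}

We regard $\QI(\R_{+})$ as a subgroup of $\QI^{+}(\R)$, extending each map by the identity on $(-\infty,0)$.

\subsection{A proper normal subgroup}

The normal subgroup below is the one found in \cite{yz}. We exhibit it as a kernel.

\medskip

\begin{proof}[Proof of Theorem \ref{simple}]
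Let $S$ be the set of real sequences tending to $+\infty$, with $(x_{n})$ and $(y_{n})$ identified when $x_{n}/y_{n}\rightarrow 1$. For two such equivalent sequences and $[f]\in \QI^{+}(\R)$, we have
\[
|f(x_{n})-f(y_{n})|\leq K|x_{n}-y_{n}|+C=o(y_{n}),
\]
while $f(y_{n})\geq y_{n}/(2K)$ for large $n$. Hence $f(x_{n})/f(y_{n})\rightarrow 1$. A bounded change of $f$ does not alter the class of $(f(x_{n}))$, so $\QI^{+}(\R)$ and its subgroup $\QI(\R_{+})$ act on $S$. The maps $x+\sqrt{x}$ and $2x$ give non-trivial elements of $\QI(\R_{+})$. The first acts trivially on $S$ and the second does not. For both groups, the kernel of the action is therefore proper and non-trivial.
\end{proof}

We denote the kernel in $\QI(\R_{+})$ by $H$. It consists of the classes $[f]$ with $f(x)/x\rightarrow 1$ as $x\rightarrow +\infty$.

\subsection{Uncountably many non-commuting pairs}

We place copies of two non-commuting maps on longer and longer intervals. Rescaling of this kind also underlies Sankaran's embeddings \cite{sar}. The choice of intervals imitates the classical uncountable almost disjoint families of subsets of $\mathbb{N}$.

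\begin{lemma}
\label{pairs}There are elements $a_{t},b_{t}\in \QI(\R_{+})$, $t\in [1,2]$, such that $a_{s}b_{t}=b_{t}a_{s}$ if and only if $s\neq t$.
\end{lemma}

\begin{proof}
Let $f,g$ be the increasing homeomorphisms of $[0,1]$ that are affine on $[0,\frac12]$ and on $[\frac12,1]$, with $f(\frac12)=\frac14$ and $g(\frac12)=\frac34$. Then $fg(\frac12)=\frac58$ and $gf(\frac12)=\frac38$. For $t\in [1,2]$ and an integer $n\geq 1$, put
\[
I_{t,n}=[3^{n}t,\ 3^{n}t+n]\subset [3^{n},3^{n+1}).
\]
Let $f_{t}:\R_{+}\rightarrow \R_{+}$ be a rescaled copy of $f$ on each $I_{t,n}$, namely
\[
f_{t}(3^{n}t+nu)=3^{n}t+nf(u)\qquad (0\leq u\leq 1),
\]
and the identity elsewhere. Define $g_{t}$ from $g$ in the same way. These are piecewise linear homeomorphisms with slopes in $\{\frac12,1,\frac32\}$, hence quasi-isometries. Set $a_{t}=[f_{t}]$ and $b_{t}=[g_{t}]$.

At the midpoint of $I_{t,n}$, the maps $f_{t}g_{t}$ and $g_{t}f_{t}$ differ by $n/4$. This is unbounded, so $a_{t}b_{t}\neq b_{t}a_{t}$.

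Now let $s\neq t$. Both $f_{s}$ and $g_{t}$ preserve each block $[3^{n},3^{n+1})$. For all large $n$ we have $3^{n}|s-t|>n$, so $I_{s,n}$ and $I_{t,n}$ are disjoint, and $f_{s}$ and $g_{t}$ commute on that block. Thus the continuous maps $f_{s}g_{t}$ and $g_{t}f_{s}$ agree outside a compact set, and $a_{s}b_{t}=b_{t}a_{s}$.
\end{proof}

\section{A left order}

This section is not needed for Theorem \ref{main}. The next lemma is classical (see \cite{dnr}).

\begin{lemma}
\label{lex}A group acting effectively on a totally ordered set $L$ by order-preserving bijections is left-orderable.
\end{lemma}

\begin{proof}
Choose an auxiliary well-ordering of $L$. For $g\neq h$, let $p$ be the first point at which they differ, and put $g<h$ if $g(p)<h(p)$. This lexicographic order is total. Left multiplication changes neither $p$ nor the inequality at $p$.
\end{proof}

The proof of Theorem \ref{order} in \cite{yz} adapts an argument of Navas for germs (see \cite{mann}), which passes repeatedly to subsequences. An ultrafilter makes all these choices at once.

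\medskip

\begin{proof}[Proof of Theorem \ref{order}]
It suffices to treat the larger group $\QI^{+}(\R)$. By \cite{sar} (Theorem 1.2), each of its elements is represented by an increasing bi-Lipschitz homeomorphism of $\R$.

Fix a non-principal ultrafilter $\omega$ on $\mathbb{N}$, so that every real sequence has a limit along $\omega$ in $[-\infty,+\infty]$. For real sequences $x=(x_{n})$ and $y=(y_{n})$, write $x\approx y$ if $\lim_{\omega}(y_{n}-x_{n})$ is finite, and $x<y$ if it is $+\infty$. Then $\approx$ is an equivalence relation, and $<$ is a total order on the set $L$ of its classes.

If $f$ is increasing and $K$-bi-Lipschitz, then $f(y_{n})-f(x_{n})=c_{n}(y_{n}-x_{n})$ with $c_{n}\in [1/K,K]$. So the map $(x_{n})\mapsto (f(x_{n}))$ respects $\approx$ and $<$. The induced map of $L$ depends only on $[f]$, which gives an order-preserving action of $\QI^{+}(\R)$ on $L$. If $[f]\neq 1$, there are points $x_{n}$ with $|f(x_{n})-x_{n}|\geq n$, and $[f]$ moves the class of $(x_{n})$. The action is therefore effective, and Lemma \ref{lex} applies.
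\end{proof}

\section{The quasi-isometry group has no effective action on the line}

The following is a form of the obstruction of McKenzie \cite{mck} and Akhmedov \cite{akh}. For $X=\R$, the proof uses only rational points and intervals with rational endpoints.

\begin{lemma}
\label{pigeon}Let $X$ be a Hausdorff space with a countable base, and let $T$ be an uncountable set. For each $t\in T$, let $\alpha_{t},\beta_{t}$ be homeomorphisms of $X$ with $\alpha_{t}\beta_{t}\neq \beta_{t}\alpha_{t}$. Then $\alpha_{s}\beta_{t}\neq \beta_{t}\alpha_{s}$ for some $s\neq t$.
\end{lemma}

\begin{proof}
Fix a countable base and a countable dense set $D\subset X$. Let $t\in T$. The continuous maps $\alpha_{t}\beta_{t}$ and $\beta_{t}\alpha_{t}$ are distinct, so they differ at some $x\in D$. Choose disjoint basic open sets $P\ni \alpha_{t}\beta_{t}(x)$ and $Q\ni \beta_{t}\alpha_{t}(x)$. By continuity, there are basic open sets $U,V$ with
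\[
\beta_{t}(x)\in U,\qquad \alpha_{t}(U)\subset P,\qquad \alpha_{t}(x)\in V,\qquad \beta_{t}(V)\subset Q.
\]
There are only countably many tuples $(x,P,Q,U,V)$, so two indices $s\neq t$ receive the same tuple. Then
\[
\alpha_{s}\beta_{t}(x)\in \alpha_{s}(U)\subset P,\qquad \beta_{t}\alpha_{s}(x)\in \beta_{t}(V)\subset Q.
\]
Since $P$ and $Q$ are disjoint, $\alpha_{s}\beta_{t}\neq \beta_{t}\alpha_{s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both groups contain the elements $a_{t},b_{t}$, $t\in [1,2]$, of Lemma \ref{pairs}. Suppose that $\phi$ is an injective homomorphism from one of these groups to $\mathrm{Homeo}(X)$. Then $\phi(a_{s})$ commutes with $\phi(b_{t})$ if and only if $s\neq t$. This contradicts Lemma \ref{pigeon}.
\end{proof}

The same elements serve for two other groups. Let $\mathcal{G}_{\infty}$ be the group of germs at $+\infty$ of increasing homeomorphisms of $\R$. For actions of $\mathcal{G}_{\infty}$ on the line and the circle, the next statement is due to Mann \cite{mann}.

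\begin{corollary}
Neither $H$ nor $\mathcal{G}_{\infty}$ acts effectively by homeomorphisms on a Hausdorff space with a countable base.
\end{corollary}

\begin{proof}
The maps $f_{t},g_{t}$ move points of $[3^{n},3^{n+1})$ by at most $n$, so $a_{t},b_{t}\in H$. The proof of Lemma \ref{pairs} also shows that the germs of $f_{s}$ and $g_{t}$ commute if and only if $s\neq t$. In both cases Lemma \ref{pigeon} applies as before.
\end{proof}

\end{document}
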